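\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}
\usepackage[T1]{fontenc}

\newcommand{\R}{\mathbf R}
\newcommand{\Z}{\mathbf Z}
\newcommand{\T}{\mathbf T}
\newcommand{\A}{\mathscr A}
\newcommand{\Cm}{\mathscr C}
\newcommand{\Lc}{\mathcal L}
\newcommand{\Tc}{\mathcal T}
\newcommand{\ep}{\varepsilon}
\newcommand{\fy}{\varphi}
\newcommand{\nm}[2]{\Vert #1\Vert _{#2}}
\newcommand{\diag}{\operatorname{diag}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title[The Szeg\H{o} equation in Wiener algebras]
{Global well-posedness of the cubic Szeg\H{o} equation in Wiener algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

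\begin{document}

\begin{abstract}
We prove that the cubic Szeg\H{o} equation is globally well-posed for data of any
size in the Wiener algebra, and for almost periodic data with absolutely convergent
Fourier series and arbitrary non-negative frequencies. For a large class of Banach
algebras we characterize global well-posedness by the validity of Wiener's lemma.
The supremum norm of a solution grows at most linearly, while the Wiener norm of a
generic periodic solution outgrows any prescribed function along a sequence of times.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}\label{sec0}
%%%%%%%%%%%%%%%%%%%%%%%

Absolutely convergent Fourier series give a natural setting for non-linear evolution
equations. They form an algebra, and they require neither smoothness nor decay.
Local solutions are therefore easy to construct. It is much harder to decide whether
these solutions are global, because conservation laws seldom control the $\ell ^1$
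norm of the Fourier coefficients.

We consider this question for the cubic Szeg\H{o} equation
\begin{equation}\label{Eq:Szego}
i\partial _tu=\Pi (|u|^2u),\qquad u(0)=u_0,
\end{equation}
which was introduced by G{\'e}rard and Grellier in \cite{GG1} as a model for
Hamiltonian evolution without dispersion. Here $\Pi$ removes the negative
frequencies. The Wiener algebra $W$ consists of the functions
$$
f(x)=\sum _{k\in \Z}c(k)e^{ikx}\quad \text{with}\quad
\nm fW=\sum _{k\in \Z}|c(k)|<\infty .
$$
Since $\Pi$ is a contraction on $W$, Picard iteration solves \eqref{Eq:Szego} in
$W_+=\Pi W$ for times of order $\nm {u_0}W^{-2}$.

Global results are known in several other spaces. It is proved in \cite{GG1} that
\eqref{Eq:Szego} has a Lax pair built on Hankel operators, and that it is globally
well-posed in $H^s_+(\T )$ for $s\ge \frac 12$. If $s>1$, then the conserved trace
norm of the Hankel operator bounds $\nm {u(t)}W$. This bound is the basis for the
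study of analytic and Gevrey solutions by G{\'e}rard, Guo and Titi in \cite{GGT}.
The flow was extended to $\operatorname{BMO}_+$ by G{\'e}rard and Koch in \cite{GK},
and to $L^2_+$ by G{\'e}rard and Pushnitski in \cite{GP1}, using the explicit formula
of \cite{GG2}. For square integrable data on the line, see \cite{GP2,Po}. On the
other hand, the problem is ill-posed in $L^\infty _+$ (cf. \cite{GK}).

A general element of $W_+$ has no positive Sobolev regularity, and these results do
not tell whether the corresponding solution stays in $W_+$, or even whether it stays
bounded. To our knowledge this has remained open, as has global existence for
almost periodic data. For the cubic Schr{\"o}dinger equation, such data are studied
by Oh in \cite{Oh}, and Klaus \cite{Kl} recently proved global well-posedness in the
defocusing case in the modulation space $M^{\infty ,1}(\R )$.

In this paper we settle both questions for \eqref{Eq:Szego}. We also identify the
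property of the algebra on which global existence depends.

In Section \ref{sec2} we show that \eqref{Eq:Szego} is globally well-posed in $W_+$,
and more generally for all data
$$
u_0(x)=\sum _{j}c_je^{i\alpha _jx},\qquad \alpha _j\ge 0,\qquad
r=\sum _j|c_j|<\infty .
$$
There is no smallness condition, and no arithmetic condition on the frequencies. The
solutions satisfy
\begin{equation}\label{Eq:IntroSup}
\sup _{x\in \R}|u(t,x)|\le 12r+216r^3|t|.
\end{equation}
Global well-posedness holds in every Banach algebra which carries a Szeg\H{o}
projection and obeys Wiener's lemma, in the sense that $1+|f|^2$ is always
invertible. Under a density condition the converse is true as well. In particular, a
weighted Wiener algebra has a global flow exactly when the weight satisfies the
Gelfand--Raikov--Shilov condition, and there are solutions which blow up in the
Fourier--Stieltjes algebra.

The main step is to collect the iterates of the Hankel operator, applied to the
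constant $1$, in a $2\times 2$ matrix power series $F(t,z)$. We prove that
$$
F(t,z)\, \diag \big (e^{it/(2z^2)},e^{-it/(2z^2)}\big )\, F(0,z)^{-1}
$$
contains no positive powers of $z$. This is a linear problem for $F(t,z)$ in which
$\Pi$ no longer appears. It can be solved at each point $x$ for every real $t$, and
Wiener's lemma brings the solution back to the algebra.

In Section \ref{sec3} we show that no estimate of $\nm {u(t)}W$ in terms of $t$ and
$\nm {u_0}W$ exists, although all solutions are global. In fact, for any positive
function $\kappa$, a generic $u_0\in W_+$ satisfies
$$
\limsup _{t\to \infty}\frac {\nm {u(t)}W}{\kappa (t)}=\infty .
$$

%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}\label{sec1}
%%%%%%%%%%%%%%%%%%%%%%%

We first describe the algebras in which \eqref{Eq:Szego} is considered. Then we
collect the identities for Hankel operators and the formulae for rational solutions
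which are needed later on.

\subsection{Admissible algebras}

Let $\A$ be a commutative Banach algebra with a unit of norm one and an isometric
involution $f\mapsto \overline f$. We write $|f|^2=f\overline f$. A \emph{character}
is a non-zero multiplicative linear functional $\chi$ on $\A$. It is called
\emph{Hermitian} if $\chi (\overline f)=\overline {\chi (f)}$ for every $f$.
Characters have norm one, and the spectrum of $f$ is the set of all values $\chi (f)$
(cf. \cite{GRS}).

The algebra is called \emph{symmetric} if all its characters are Hermitian. This is
the case if and only if $1+|f|^2$ is invertible for every $f\in \A$.

\begin{defn}\label{Def:Adm}
Let $\Pi$ be a bounded linear projection on $\A$, with range $\A _+$ and kernel
$\A _-$. Then $\A$ is called \emph{admissible} if
\begin{enumerate}
\item $\A _+$ is a subalgebra which contains $1$;

\item $\{ \overline f\, ;\, f\in \A _-\}$ is contained in $\A _+$, and is an ideal
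in $\A _+$.
\end{enumerate}
An element $\theta \in \A$ is called a \emph{shift} if $|\theta |^2=1$ and
$\overline \theta \in \A _-$. We say that $\A$ is \emph{generated by shifts} if the
shifts and their conjugates generate a dense subalgebra.
\end{defn}

If $\A$ is admissible, then \eqref{Eq:Szego} is an ordinary differential equation
with polynomial right-hand side in the real Banach space $\A _+$. Hence each
$u_0\in \A _+$ has a unique maximal solution, which depends real analytically on
$(t,u_0)$. The norm of the solution tends to infinity at any finite endpoint of its
interval of existence.

We say that \eqref{Eq:Szego} is \emph{globally well-posed} in $\A _+$ when all
maximal solutions are defined on $\R$, and we then write $Z(t)u_0=u(t)$. The set of
solutions is invariant under the scaling
\begin{equation}\label{Eq:Scaling}
u(t)\mapsto \lambda u(\lambda ^2t),\qquad \lambda >0.
\end{equation}

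\begin{example}\label{Ex:Algebras}
The following algebras are admissible, with $\Pi$ as the projection to frequencies
in $[0,\infty )$.

\smallskip

(1) Let $\Lambda$ be any non-zero subgroup of $\R$, and let
$v\colon \Lambda \to [1,\infty )$ be even and submultiplicative, with $v(0)=1$. The
algebra $W_v(\Lambda )$ consists of all
$$
f(x)=\sum _{\alpha \in \Lambda}c(\alpha )e^{i\alpha x}\quad \text{with}\quad
\nm f{}=\sum _{\alpha \in \Lambda}|c(\alpha )|v(\alpha )<\infty .
$$
We omit $v$ when $v=1$, so that $W=W(\Z )$. The shifts $e^{i\alpha x}$, $\alpha >0$,
and their conjugates generate $W_v(\Lambda )$. A character is therefore Hermitian
exactly when it has modulus one at all $e^{i\alpha x}$. By the spectral radius
formula, $W_v(\Lambda )$ is symmetric if and only if the Gelfand--Raikov--Shilov
condition
\begin{equation}\label{Eq:GRS}
\lim _{n\to \infty}v(n\alpha )^{1/n}=1,\qquad \alpha \in \Lambda ,
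\end{equation}
holds.

\smallskip

(2) Let $\omega \in \R ^d$ have rationally independent entries, and let
$s>\frac d2$. The quasi-periodic functions $x\mapsto f(x\omega )$ with
$f\in H^s(\T ^d)$ form a Banach algebra under an equivalent norm. It is symmetric by
the argument in (1).

\smallskip

(3) The H{\"o}lder space $C^s(\T )$, $0<s<1$, is symmetric, and $\Pi$ is bounded on
it by Privalov's theorem.

\smallskip

(4) The Fourier--Stieltjes algebra $B(\R )$ consists of all
$f(x)=\int e^{ix\xi}\, d\mu (\xi )$, where $\mu$ is a finite complex measure. The
norm is the total variation of $\mu$. This algebra is not symmetric, by the
Wiener--Pitt phenomenon (see \cite{WP} and \cite[Section 5.3]{Ru}).

It is generated by shifts. Indeed, let $L>0$ and let $f$ have frequencies in $[0,L]$.
For small real $\ep$, the function
$e^{2iLx}(1+\ep \overline f)(1+\ep f)^{-1}$ is a shift, and its derivative at
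$\ep =0$ is $e^{2iLx}(\overline f-f)$. The same applies to $if$. Hence $f$ and
$\overline f$ belong to the closed algebra generated by the shifts and their
conjugates, and such functions span a dense subspace.

\smallskip

(5) The measures without singular continuous part give the closed subalgebra
$W(\R )+\mathscr FL^1(\R )$ of $B(\R )$. A character which does not vanish on the
ideal $\mathscr FL^1(\R )$ is a point evaluation, and every other character factors
through $W(\R )$. Hence this subalgebra is symmetric.
\end{example}

\subsection{Hankel and Toeplitz operators}

Let $\A$ be admissible and $u\in \A _+$. On $\A _+$ we consider the antilinear Hankel
operator and the linear Toeplitz operator
$$
H_uh=\Pi (u\overline h)\quad \text{and}\quad T_{|u|^2}h=\Pi (|u|^2h).
$$
The next lemma is the algebraic content of the Lax pair of G{\'e}rard and Grellier.
We repeat their argument from \cite[Chapter 2]{GG3}, to show that it only uses
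Definition \ref{Def:Adm}.

\begin{lemma}\label{Lem:Lax}
Let $\A$ be admissible, $u,h\in \A _+$, $H=H_u$ and $T=T_{|u|^2}$. Then
\begin{align}
(T-H^2)h &= |u|^2h-u\overline {Hh},\label{Eq:Local}
\\[1ex]
H_{\Pi (|u|^2u)} &= TH+HT-H^3.\label{Eq:Cubic}
\end{align}
If $u$ solves \eqref{Eq:Szego}, then $i\partial _t(H^2)=[T,H^2]$.
\end{lemma}

\begin{proof}
Let $q=u\overline h-Hh\in \A _-$ and
$g=u\overline q=|u|^2h-u\overline {Hh}$. Then $g\in \A _+$, so that
$g=\Pi g=Th-H^2h$. This is \eqref{Eq:Local}.

Definition \ref{Def:Adm} (2) gives $\A _-\overline h\subseteq \A _-$. Since
$|u|^2q=u\overline g$, we get
$$
H_{\Pi (|u|^2u)}h=\Pi (|u|^2u\overline h)=\Pi (|u|^2Hh)+\Pi (|u|^2q)=THh+Hg,
$$
which is \eqref{Eq:Cubic}.

For a solution, $\partial _tH=-i(TH+HT-H^3)$. As $H$ is antilinear,
$$
\partial _t(H^2)=-i(TH^2+HTH-H^4)+i(HTH+H^2T-H^4)=-i[T,H^2].\qedhere
$$
\end{proof}

\subsection{Rational solutions}

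We regard $2\pi$-periodic functions as functions of $\zeta =e^{ix}$. Let
$\mathbf s=(s_1,\dots ,s_n)$ with $s_1>\dots >s_n>0$. Let
$\Psi =(\Psi _1,\dots ,\Psi _n)$ consist of finite Blaschke products, where
unimodular constants are allowed. Put $q=\lceil n/2\rceil$, and let $\Cm$ be the
$q\times q$ matrix with entries
\begin{equation}\label{Eq:Cauchy}
c_{jk}(\zeta )=\frac {s_{2j-1}-s_{2k}\, \zeta \, \Psi _{2k}(\zeta )\Psi _{2j-1}(\zeta )}
{s_{2j-1}^2-s_{2k}^2},
\end{equation}
where $s_{2q}=0$ if $n$ is odd. The following result is the finite rank case of the
non-linear Fourier transform of G{\'e}rard and Grellier (see \cite[Chapter 1]{GG3},
Theorem 2 in the arXiv version).

\begin{prop}\label{Prop:GG}
The matrix $\Cm (\zeta )$ is invertible for $|\zeta |\le 1$. Let
$$
u(\mathbf s,\Psi )=(1,\dots ,1)\, \Cm ^{-1}\, (\Psi _1,\Psi _3,\dots ,\Psi _{2q-1})^{\top}.
$$
The map $(\mathbf s,\Psi )\mapsto u(\mathbf s,\Psi )$ is injective. As $n$ varies,
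its range contains all non-zero polynomials in $\zeta$. The solution of
\eqref{Eq:Szego} with $u_0=u(\mathbf s,\Psi )$ is obtained by replacing each
$\Psi _j$ by $e^{i(-1)^js_j^2t}\Psi _j$.
\end{prop}

\begin{example}\label{Ex:Three}
Let $\rho >1$, $\mathbf s=(\rho ,1,\rho ^{-1})$ and $\Psi =(1,1,-1)$. At time $t$ the
Blaschke products are the constants
$$
\psi _1=e^{-i\rho ^2t},\qquad \psi _2=e^{it},\qquad \psi _3=-e^{-it/\rho ^2}.
$$
The matrix \eqref{Eq:Cauchy} is
$$
D(t,\zeta )=
\begin{pmatrix}
\dfrac {\rho -\psi _1\psi _2\zeta}{\rho ^2-1} & \rho ^{-1}
\\[2ex]
\dfrac {\rho ^2\psi _2\psi _3\zeta -\rho}{\rho ^2-1} & \rho
\end{pmatrix},
\qquad
\det D(t,\zeta )=\frac {\rho ^2+1}{\rho ^2-1}\big (1-p(t)\zeta \big ),
$$
where $p(t)=\rho \psi _2(\psi _1+\psi _3)/(\rho ^2+1)$. Hence the solution with datum
$\zeta +\rho -\rho ^{-1}$, which already appears in \cite{GG1}, is
\begin{equation}\label{Eq:Special}
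w(t,\zeta )=\frac {\rho ^3\psi _1+\rho ^{-1}\psi _3}{\rho ^2+1}
+\psi _2\left ( \frac {\rho ^2\psi _1-\psi _3}{\rho ^2+1}\right )^2
\frac {\zeta}{1-p(t)\zeta}.
\end{equation}
We have $|\rho ^2\psi _1-\psi _3|\ge \rho ^2-1>0$, and
\begin{equation}\label{Eq:Pole}
|p(t)|=\frac {2\rho}{\rho ^2+1}\left | \sin \frac {(\rho ^2-\rho ^{-2})t}2\right | .
\end{equation}
\end{example}

%%%%%%%%%%%%%%%%%%%%%%%
\section{Characterizations of global well-posedness}\label{sec2}
%%%%%%%%%%%%%%%%%%%%%%%

This section relates global well-posedness to symmetry of the algebra. The same
arguments give a pointwise bound and a formula for the solutions. We begin by stating
the results.

\begin{thm}\label{Thm:Main}
Let $\A$ be an admissible algebra.
\begin{enumerate}
\item If $\A$ is symmetric, then \eqref{Eq:Szego} is globally well-posed in $\A _+$.

\item If $\A$ is generated by shifts and is not symmetric, then there are data in
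$\A _+$ of arbitrarily small norm whose solutions blow up in $\A$ in finite time.
\end{enumerate}
\end{thm}

The second result does not require symmetry. For point evaluations on $W(\R )$ it
gives \eqref{Eq:IntroSup}.

\begin{thm}\label{Thm:Sup}
Let $\A$ be admissible, $u_0\in \A _+$ and $r=\nm \Pi {}\nm {u_0}{\A}$. If $\chi$ is a
Hermitian character, then the solution of \eqref{Eq:Szego} satisfies
$$
|\chi (u(t))|\le 12r+216r^3|t|
$$
on its whole interval of existence.
\end{thm}

By combining these theorems with Example \ref{Ex:Algebras} we get the following.

\begin{cor}\label{Cor:List}
For the equation \eqref{Eq:Szego}, with data in the range of $\Pi$, the following
assertions hold.
\begin{enumerate}
\item It is globally well-posed in the Wiener algebra $W$, in the almost periodic
Wiener algebra $W(\R )$, and in $W(\R )+\mathscr FL^1(\R )$. The same holds in the
algebras of Example \ref{Ex:Algebras} {\rm (2)} and {\rm (3)}.

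\item It is globally well-posed in $W_v(\Lambda )$ if and only if \eqref{Eq:GRS}
holds.

\item It has solutions whose norms in $B(\R )$ tend to infinity in finite time, while
their supremum norms stay bounded.
\end{enumerate}
\end{cor}

The proofs rest on two propositions. Let $u$ be a solution in $\A _+$, and set
$$
h_n(t)=H_{u(t)}^n1,\qquad n\ge 0.
$$
Then $h_0=1$ and $h_1=u$. With a new complex variable $z$, let
$$
a=\sum _{n=0}^\infty (-1)^nh_{2n}z^{2n},\qquad
b=\sum _{n=0}^\infty (-1)^nh_{2n+1}z^{2n+1}.
$$
For a series $X$ in powers of $z$, we let $X^\sharp$ be the series obtained by
conjugating the coefficients, and transposing them if they are vectors or matrices.
We put
$$
F(t,z)=\begin{pmatrix} a & b\\ -b^\sharp & a^\sharp \end{pmatrix},
\qquad
\sigma =\begin{pmatrix} 1 & 0\\ 0 & -1\end{pmatrix},
\qquad
E_t(z)=\exp \left ( \frac {it\sigma}{2z^2}\right ),
$$
and $F_0(z)=F(0,z)$. Then
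\begin{equation}\label{Eq:Reality}
F_0F_0^\sharp =F_0^\sharp F_0=(\det F_0)I\quad \text{and}\quad E_tE_t^\sharp =I.
\end{equation}

The norm of a row vector over $\A$ is the sum of the norms of its entries, and the
norm of a matrix is the largest norm of its rows. With $r$ as in Theorem
\ref{Thm:Sup}, the coefficient of $z^n$ in $F_0$ has norm $\nm {h_n(0)}{}\le r^n$.

\begin{prop}\label{Prop:Fact}
Let $\A$ be admissible, and let $u$ solve \eqref{Eq:Szego} in $\A _+$. Let
$\Phi (t,z)$ be the solution of
\begin{equation}\label{Eq:Linear}
i\partial _t\Phi =L\Phi ,\quad \Phi (0,z)=I,\quad
L=\left ( |u|^2-\frac 1{2z^2}\right )\sigma
+\frac 1z\begin{pmatrix} 0 & u\\ \overline u & 0\end{pmatrix}.
\end{equation}
For every $t$ in the interval of existence, $\Phi (t,z)$ is an entire function of
$1/z$, the series $F(t,z)$ converges for $|z|<1/r$, and
\begin{equation}\label{Eq:Fact}
F(t,z)E_t(z)=\Phi (t,z)F_0(z),\qquad 0<|z|<1/r.
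\end{equation}
\end{prop}

For the second proposition we assume that
\begin{equation}\label{Eq:Norm}
r\le \tfrac 16,
\end{equation}
which can be achieved by \eqref{Eq:Scaling}. Then $\nm {F_0(z)-I}{}<1$ for $|z|<3$,
and $F_0^{-1}$ is holomorphic in this disc.

Let $\Lc$ be the Banach space of all series $X=\sum _{n\in \Z}X_nz^n$, where the
$X_n\in \A ^2$ are row vectors and $\nm X{}=\sum _n\nm {X_n}{}<\infty$. Let $P$ be the
projection which keeps the terms with $n\ge 1$, and let $\Lc _+=P\Lc$. The matrices
$E_t^{\pm 1}$ and $F_0^{\pm 1}$ have absolutely summable coefficients, so they act on
$\Lc$ by multiplication from the right.

\begin{prop}\label{Prop:Inv}
Let $\A$ be admissible and symmetric, and let $u_0\in \A _+$ satisfy
\eqref{Eq:Norm}. Then
$$
\Tc _tX=P(XE_tF_0^{-1})
$$
defines an invertible operator on $\Lc _+$ for every $t\in \R$.
\end{prop}

\begin{rem}
The function $a=(I+z^2H_u^2)^{-1}1$ occurs in the Szeg\H{o} hierarchy of
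\cite{GG1,GG2}. Up to a change of gauge and of spectral parameter,
\eqref{Eq:Linear} is the spectral problem of Kaup and Newell \cite{KN}, with $t$ in
the role of the space variable. The use of \eqref{Eq:Reality} in the proof of
Proposition \ref{Prop:Inv} is a version of the vanishing lemma for Riemann--Hilbert
problems (see \cite{Zh}, and \cite{TU} for loop group factorizations). The passage
from characters to the algebra follows the pattern of the Bochner--Phillips theorem
\cite{BP}.
\end{rem}

\begin{proof}[Proof of Proposition \ref{Prop:Fact}]
Lemma \ref{Lem:Lax} gives $i\partial _t(H^{2n})=[T,H^{2n}]$. Since $T1=H^21$ and
$i\partial _tu=Tu$, we get
$$
i\partial _th_{2n}=(T-H^2)h_{2n}\quad \text{and}\quad i\partial _th_{2n+1}=Th_{2n+1}.
$$
By \eqref{Eq:Local}, these equations can be written without $\Pi$ as
\begin{equation}\label{Eq:Chain}
\begin{aligned}
i\partial _th_{2n} &= |u|^2h_{2n}-u\overline {h_{2n+1}},
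\\[1ex]
i\partial _th_{2n+1} &= |u|^2h_{2n+1}-u\overline {h_{2n+2}}+h_{2n+3}.
\end{aligned}
\end{equation}

On a compact time interval we have $\nm {h_n(t)}{}\le C^n$ for some $C$. For small
$z\neq 0$ we may therefore sum \eqref{Eq:Chain}, and obtain
\begin{align*}
i\partial _ta &= |u|^2a-z^{-1}ub^\sharp ,
\\[1ex]
i\partial _tb &= |u|^2b+z^{-1}u(a^\sharp -1)-z^{-2}(b-zu)
=(|u|^2-z^{-2})b+z^{-1}ua^\sharp .
\end{align*}
Conjugation of the coefficients gives
$$
i\partial _ta^\sharp =-|u|^2a^\sharp +z^{-1}\overline ub,\qquad
i\partial _tb^\sharp =-(|u|^2-z^{-2})b^\sharp -z^{-1}\overline ua.
$$
Together, the four equations say that
$$
i\partial _tF=LF+\frac 1{2z^2}F\sigma ,\qquad \text{that is,}\qquad
i\partial _t(FE_t)=LFE_t.
$$
By uniqueness for \eqref{Eq:Linear}, \eqref{Eq:Fact} holds for small $z\neq 0$.

Since $L$ is a polynomial in $1/z$, $\Phi$ is entire in $1/z$. Hence
$\Phi F_0E_t^{-1}$ is holomorphic for $0<|z|<1/r$. It agrees with $F$ near the origin,
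so it extends holomorphically to $|z|<1/r$, with Taylor series $F$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Prop:Inv}]
We fix $t$ and first reduce the problem to a finite matrix. All operators below are
$\A$-linear. Let
$$
\mathcal SX=P(XE_t)F_0^{-1},\qquad X\in \Lc _+.
$$
The series $E_t^{\pm 1}$ contain only non-positive powers of $z$, and $F_0^{\pm 1}$
only non-negative powers. Hence $\mathcal S$ is invertible on $\Lc _+$, with inverse
$Y\mapsto P(YF_0E_t^{-1})$. Moreover,
$$
(\Tc _t-\mathcal S)X=P\big ( ((I-P)(XE_t))F_0^{-1}\big ).
$$

Let $P_N$ be the projection on $\Lc _+$ which keeps the terms with $1\le n\le N$. If
$P_NX=0$, then
$$
\nm {(I-P)(XE_t)}{}\le \nm X{}\sum _{2k>N}\frac {|t|^k}{2^kk!}.
$$
Hence $K=\mathcal S^{-1}(\Tc _t-\mathcal S)$ satisfies $\nm {K(I-P_N)}{}<1$ for some
$N$. We get
$$
\Tc _t=\mathcal U(I+MP_N),
$$
where $\mathcal U=\mathcal S(I+K(I-P_N))$ is invertible and
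$M=(I+K(I-P_N))^{-1}K$.

With respect to $P_N$, the operator $I+MP_N$ is block triangular. Its diagonal blocks
are the identity and $Q=P_N(I+M)P_N$, which is a $2N\times 2N$ matrix over $\A$. By
Cramer's rule it suffices to prove that $\det Q$ is invertible in $\A$.

Suppose instead that $\chi (\det Q)=0$ for some character $\chi$. We let $\chi$ act on
vectors, matrices and series entry by entry. There is a non-zero $X'\in P_N\Lc _+$
with scalar coefficients such that $\chi (QX')=0$. Let
$$
X''=X'-(I-P_N)MX'.
$$
Then $\Tc _tX''=\mathcal U(QX')$. The element $QX'$ is a finite linear combination of
the vectors $(z^n,0)$ and $(0,z^n)$, with coefficients in the kernel of $\chi$. Since
$\mathcal U$ is $\A$-linear, it follows that $\chi (\Tc _tX'')=0$.

Let $X=\chi (X'')$ and $G=\chi (F_0)$. Then $X\neq 0$ because $P_NX=X'$, and
$$
Y=XE_tG^{-1}
$$
contains no positive powers of $z$. Since $\A$ is symmetric, $\chi$ commutes with
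$\sharp$. Hence \eqref{Eq:Reality} gives
$$
YY^\sharp =(\det G)^{-1}XX^\sharp .
$$
The left-hand side contains no positive powers of $z$. The right-hand side contains
only positive powers, because $X$ does and $\det G$ has no zeros for $|z|<3$. Thus
both sides vanish. For real $z$ with $|z|<1$, the number $X(z)X^\sharp (z)$ is the
squared Euclidean length of $X(z)$. Hence $X$ vanishes on $(-1,1)$, which contradicts
$X\neq 0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:Main}]
(1) We may assume \eqref{Eq:Norm}. Let $u$ be the maximal solution. Write the first
row of $F(t,z)$ as $e_1+X(t)$, where $e_1=(1,0)$. By Proposition \ref{Prop:Fact},
$X(t)\in \Lc _+$, and $(e_1+X(t))E_tF_0^{-1}$ is the first row of $\Phi$. This row
contains no positive powers of $z$. Proposition \ref{Prop:Inv} now gives
\begin{equation}\label{Eq:Formula}
X(t)=-\Tc _t^{-1}P(e_1E_tF_0^{-1}).
\end{equation}

The right-hand side is defined and continuous for all real $t$, because
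$t\mapsto \Tc _t$ is continuous in operator norm. The coefficient of $z$ in $X(t)$ is
$(0,u(t))$. Hence $\nm {u(t)}{\A}$ is bounded on every bounded part of the interval of
existence, and the solution is global.

\smallskip

(2) Let $\chi$ be a character which is not Hermitian. Then
$\chi ^*(f)=\overline {\chi (\overline f)}$ is a different character. Since $\A$ is
generated by shifts, and the conjugate of a shift is its inverse, there is a shift
$\theta$ with $\chi (\theta )\neq \chi ^*(\theta )$. We have
$\chi ^*(\theta )=1/\overline {\chi (\theta )}$, so one of these two numbers has
modulus greater than one. Hence the spectral radius $R$ of $\theta$ satisfies $R>1$.

Choose $\rho >1$ with $2\rho /(\rho ^2+1)>1/R$, and let $w$ and $p$ be as in Example
\ref{Ex:Three}. By \eqref{Eq:Pole} there is a first $t_*>0$ with $|p(t_*)|=1/R$. After
multiplying $\theta$ by a unimodular constant, we may assume that
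$\chi _0(\theta )=1/p(t_*)$ for some character $\chi _0$.

Let $0<t_1<t_*$. Choose $R_1>R$ such that $R_1|p(t)|<1$ on $[0,t_1]$, and let
$v(k)=R_1^{|k|}$. Then $w$ solves \eqref{Eq:Szego} in $W_v(\Z )$ on $[0,t_1]$. Since
$\nm {\theta ^{-k}}{}=\nm {\theta ^k}{}$, the map
$$
\sum _{k\in \Z}c(k)\zeta ^k\mapsto \sum _{k\in \Z}c(k)\theta ^k
$$
is a bounded homomorphism from $W_v(\Z )$ to $\A$. It commutes with conjugation. It
also commutes with $\Pi$, because Definition \ref{Def:Adm} gives
$\theta ^k\in \A _+$ for $k\ge 0$ and $\theta ^k\in \A _-$ for $k<0$.

It follows that $u(t)=w(t,\theta )$ solves \eqref{Eq:Szego} in $\A _+$ on $[0,t_*)$.
By \eqref{Eq:Special},
$$
\nm {u(t)}{\A}\ge |\chi _0(u(t))|=|w(t,1/p(t_*))|\to \infty
\quad \text{as}\quad t\to t_*.
$$
Data of arbitrarily small norm are obtained from \eqref{Eq:Scaling}.
\end{proof}

For Theorem \ref{Thm:Sup} we use a special case of the two-constants theorem.

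\begin{lemma}\label{Lem:TwoConst}
Let $m\ge 0$, and let $\fy$ be continuous for $|z|\le R$ and subharmonic for $|z|<R$.
If $\fy \le m$ when $|z|=R$, and $\fy =0$ on $[-R,R]$, then
$$
\fy (z)\le \frac {4m|z|}{\pi R},\qquad |z|<R.
$$
\end{lemma}

\begin{proof}
We may assume that $R=1$. The maximum principle in the two half discs gives
$$
\fy (z)\le \frac {2m}\pi \left | \arg \frac {1+z}{1-z}\right |
=\frac {2m}\pi \arctan \frac {2|\operatorname {Im}z|}{1-|z|^2}
\le \frac {4m}\pi \arctan |z|.\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:Sup}]
We first assume \eqref{Eq:Norm}. In this proof, complex matrices are given the
Euclidean operator norm.

The function $J=\det \chi (F_0)$ has no zeros for $|z|<3$. It is positive on
$(-3,3)$, and $J(z)=1+O(z^2)$. Let
$$
G_t(z)=J(z)^{-1/2}\chi (F(t,z)),\qquad |z|<3,
$$
where the root equals one at the origin. By \eqref{Eq:Reality}, $G_0(z)$ is unitary
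for real $z$. When $1/z$ is real, $\chi (L)$ is a Hermitian matrix, so
$\chi (\Phi (t,z))$ is unitary. By \eqref{Eq:Fact} we have
\begin{equation}\label{Eq:FactChi}
G_tE_t=\chi (\Phi )G_0,
\end{equation}
and hence $G_t(z)$ is unitary for real $z$ as well. Consequently,
$$
\fy (z)=\log \nm {G_t(z)}{}\quad \text{and}\quad
\psi (z)=\log \nm {\chi (\Phi (t,z))}{}
$$
vanish on the real axis. They are subharmonic in $z$ and in $1/z$, respectively.

The coefficient of $z^n$ in $\chi (F_0)$ has norm $|\chi (h_n(0))|\le 6^{-n}$. For
$|z|\le 2$ the singular values of $\chi (F_0)$ therefore lie in
$[\frac 12,\frac 32]$, which gives $\nm {G_0^{\pm 1}}{}\le \sqrt 3$. Also,
$\nm {E_t^{\pm 1}}{}\le e^{|t|/2}$ for $|z|\ge 1$. By \eqref{Eq:FactChi},
$$
|\fy (z)-\psi (z)|\le c\quad \text{for}\quad 1\le |z|\le 2,
\qquad \text{where}\quad c=1+\tfrac 12|t|.
$$

Let $m_1$ be the maximum of $\fy$ on $|z|=2$, and let $m_2$ be the maximum of $\psi$ on
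$|z|=1$. Lemma \ref{Lem:TwoConst} gives $\fy \le \frac 23m_1$ on $|z|=1$. In the
variable $1/z$ it gives $\psi \le \frac 23m_2$ on $|z|=2$. Hence
$$
m_1\le c+\tfrac 23m_2\quad \text{and}\quad m_2\le c+\tfrac 23m_1,
$$
so that $m_1\le 3c$.

Let $\beta =\chi (u(t))$. As $y\to 0+$,
$$
G_t(iy)=I+y\begin{pmatrix} 0 & i\beta \\ -i\overline \beta & 0\end{pmatrix}+O(y^2).
$$
The displayed matrix is Hermitian with eigenvalues $\pm |\beta |$, so
$\fy (iy)=y|\beta |+O(y^2)$. Lemma \ref{Lem:TwoConst} with $R=2$ now gives
$$
|\beta |\le \frac {6c}\pi \le 2+|t|.
$$
The general case follows from \eqref{Eq:Scaling} with $\lambda =6r$.
\end{proof}

We do not know whether the linear rate in Theorem \ref{Thm:Sup} is optimal.

\begin{rem}\label{Rem:NormControl}
Suppose that $\A$ is admissible and symmetric, and that $(1+|f|^2)^{-1}$ stays bounded
when $f$ does. This holds for example in $C^s(\T )$. Then the algebra of bounded
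sequences in $\A$ is again admissible and symmetric. Theorem \ref{Thm:Main} applied to
that algebra shows that $Z(t)$ is bounded on bounded subsets of $\A _+$, locally
uniformly in $t$. Inversion in $W$ has no such norm control (cf. \cite{Ni}), and we
shall see that the conclusion fails there.
\end{rem}

%%%%%%%%%%%%%%%%%%%%%%%
\section{Growth of periodic solutions in the Wiener algebra}\label{sec3}
%%%%%%%%%%%%%%%%%%%%%%%

We now study the size of the flow $Z(t)$ on $W_+$, which exists by Corollary
\ref{Cor:List}.

\begin{thm}\label{Thm:Growth}
The flow of \eqref{Eq:Szego} on $W_+$ has the following properties.
\begin{enumerate}
\item If $U\subseteq W_+$ is open and non-empty, then there are arbitrarily large $t$
for which $Z(t)U$ is unbounded in $W$.

\item If $\kappa \colon [0,\infty )\to (0,\infty )$ is any function, then the set of
$u_0\in W_+$ such that
$$
\limsup _{t\to \infty}\frac {\nm {Z(t)u_0}W}{\kappa (t)}=\infty
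$$
is a dense $G_\delta$ subset of $W_+$.
\end{enumerate}
\end{thm}

For comparison, it is proved in \cite{GG3} that the high Sobolev norms of generic
smooth solutions grow faster than any polynomial along a sequence of times, but at
most exponentially. That proof also combines Proposition \ref{Prop:GG} with Baire's
theorem. The growth in Theorem \ref{Thm:Growth} comes from the next lemma. It adapts
to Blaschke products the lacunary construction by which Kahane obtained large values
of $\nm {e^{if}}W$ (cf. \cite{Ka}).

Let $\mathcal B$ be the set of finite Blaschke products $\theta$ such that
$\theta (0)=0$ and $\nm \theta W\le e^2$.

\begin{lemma}\label{Lem:Blaschke}
For every $g\in W$ and every integer $k\ge 1$, there is a $\theta \in \mathcal B$ such
that $\nm {g\theta ^k}W\ge \frac 12e^{2k}\nm gW$.
\end{lemma}

\begin{proof}
For $0<\ep <1$, let $b_\ep (\zeta )=(\zeta +\ep )/(1+\ep \zeta )$. Then
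$\nm {b_\ep}W=1+2\ep$. For fixed $k$ we have
$$
b_\ep ^k=\zeta ^k\big (1+k\ep (\overline \zeta -\zeta )\big )+O(\ep ^2)
\quad \text{in}\quad W,
$$
so that $\nm {b_\ep ^k}W=1+2k\ep +O(\ep ^2)$. Choose $m\ge 2$ so large that
$\nm {b_{1/m}^k}W^m>\frac 12e^{2k}$.

If $f_1,f_2\in W$, then
$$
\nm {f_1(\zeta )f_2(\zeta ^N)}W\to \nm {f_1}W\nm {f_2}W\quad \text{as}\quad
N\to \infty .
$$
Indeed, equality holds for trigonometric polynomials and large $N$, and the general
case follows by approximation. Hence, if $N_1,\dots ,N_m$ are chosen successively and
large enough, then
$$
\theta (\zeta )=\zeta \prod _{j=1}^mb_{1/m}(\zeta ^{N_j})
$$
satisfies the asserted lower bound. Moreover $\nm \theta W\le (1+2/m)^m\le e^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:Growth}]
(1) Polynomials are dense in $W_+$, so $U$ contains an element
$u_0=u(\mathbf s,\Psi )$ as in Proposition \ref{Prop:GG}. By Wiener's lemma, its
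matrix $\Cm$ is invertible over $W$. If $n$ is odd, we append a small $s_{n+1}>0$ and
$\Psi _{n+1}=1$. This changes $\Cm$, and hence $u_0$, by an arbitrarily small amount
in $W$. We may therefore assume that $n=2q$.

For $0<\delta <s_n/4$ and $\theta \in \mathcal B$, let
$$
u_{\delta ,\theta}=u\big ( (\mathbf s,2\delta ,\delta ,\delta /2),\,
(\Psi ,1,\theta /\zeta ,-1)\big ).
$$
By \eqref{Eq:Cauchy}, the matrix of $Z(t)u_{\delta ,\theta}$ is obtained by putting
$\xi =\theta (\zeta )$ in
$$
\Cm _\delta (t,\zeta ,\xi )=
\begin{pmatrix}
A(t,\zeta ) & B_\delta (t,\zeta ,\xi )
\\[1ex]
C_\delta (t,\zeta ) & \delta ^{-1}D(\delta ^2t,\xi )
\end{pmatrix}.
$$
Here $A$ is the matrix of $Z(t)u_0$, and $D$ is the matrix in Example \ref{Ex:Three}
with $\rho =2$. The variable $\xi$ occurs only in column $q+1$, which is affine in
$\xi$. The denominators in \eqref{Eq:Cauchy} for the entries of $B_\delta$ and
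$C_\delta$ stay away from zero. Hence these entries are bounded uniformly in $\delta$,
$t$, $|\zeta |=1$ and $|\xi |\le 1$. For $\xi =\theta \in \mathcal B$ they are
uniformly bounded in $W$.

We first consider $t=0$. Since $p(0)=0$, we have $\det D(0,\xi )=\frac 53$. Hence
$D(0,\theta )^{-1}$ is bounded in $W$, uniformly for $\theta \in \mathcal B$. The
matrix
\begin{equation}\label{Eq:Block}
\begin{pmatrix} I & 0\\ 0 & \delta I\end{pmatrix}\Cm _\delta
=\begin{pmatrix} A & B_\delta \\ \delta C_\delta & D\end{pmatrix}
\end{equation}
is thus within $O(\delta )$ of a block triangular matrix with uniformly bounded
inverse over $W$. It follows that
$$
\Cm _\delta ^{-1}=\begin{pmatrix} A^{-1} & 0\\ 0 & 0\end{pmatrix}+O(\delta )
\quad \text{and}\quad
\nm {u_{\delta ,\theta}-u_0}W=O(\delta ),
$$
uniformly for $\theta \in \mathcal B$. For small $\delta$ we therefore have
\begin{equation}\label{Eq:InU}
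u_{\delta ,\theta}\in U\quad \text{for every}\quad \theta \in \mathcal B.
\end{equation}

Next let $\tau =4\pi /15$ and $t_\delta =\tau /\delta ^2$. By \eqref{Eq:Pole} we have
$|p(\tau )|=\frac 45$, and \eqref{Eq:Block} gives
$$
\delta ^2\det \Cm _\delta (t_\delta ,\zeta ,\xi )
=\tfrac 53\det A(t_\delta ,\zeta )\, \big (1-p(\tau )\xi \big )+O(\delta ),
$$
uniformly for $|\zeta |=1$ and $|\xi |\le 1$. Here $|\det A(t,\zeta )|$ has a positive
lower bound which is independent of $t$ and $\zeta$. Indeed, $t$ enters only through
unimodular factors in front of the $\Psi _j$. These factors range over a compact
torus, on which the determinant has no zeros by Proposition \ref{Prop:GG}.

The determinant of $\Cm _\delta$ is affine in $\xi$. For small $\delta$ we can
therefore write
$$
\det \Cm _\delta (t_\delta ,\zeta ,\xi )=d(\zeta )\big (1-\eta (\zeta )\xi \big ),
$$
where $d$ and $\eta$ are rational functions without poles on the unit circle, and
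$$
d(\zeta )\neq 0,\qquad \tfrac 34\le |\eta (\zeta )|\le \tfrac 56,\qquad |\zeta |=1.
$$
Fix $\delta$ so small that this and \eqref{Eq:InU} hold.

The cofactors of $\Cm _\delta$ are also affine in $\xi$, and the Blaschke products of
odd index do not involve $\theta$. By Cramer's rule there are $f,g\in W$, independent
of $\theta$, such that
\begin{equation}\label{Eq:Expansion}
Z(t_\delta )u_{\delta ,\theta}=f+\frac {g\theta}{1-\eta \theta}
=f+\sum _{k=1}^\infty g\eta ^{k-1}\theta ^k,\qquad \theta \in \mathcal B.
\end{equation}
The series converges uniformly on the circle. We have $g\neq 0$, since otherwise
$\theta =\zeta$ and $\theta =-\zeta$ would give the same function, against the
injectivity in Proposition \ref{Prop:GG}.

Suppose that $\nm {Z(t_\delta )u}W\le C$ for all $u\in U$. In \eqref{Eq:Expansion} we
replace $\theta$ by $e^{iy}\theta \in \mathcal B$, multiply by $e^{-iky}$ and take the
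mean over $y\in [0,2\pi ]$. By \eqref{Eq:InU} this gives
$$
\nm {g\eta ^{k-1}\theta ^k}W\le C,\qquad \theta \in \mathcal B,\ k\ge 1.
$$
Lemma \ref{Lem:Blaschke}, applied to $g\eta ^{k-1}$, now shows that
$$
C\ge \tfrac 12e^{2k}\nm {g\eta ^{k-1}}W
\ge \tfrac 12e^{2k}\left ( \tfrac 34\right )^{k-1}\nm g{L^\infty}
$$
for every $k$, which is impossible. Hence $Z(t_\delta )U$ is unbounded. This holds for
all small $\delta$, and (1) follows.

\smallskip

(2) For each integer $N\ge 1$, let $U_N$ be the set of $u_0\in W_+$ such that
$\nm {Z(t)u_0}W>N\kappa (t)$ for some $t>N$. This set is open, because each $Z(t)$ is
continuous, and it is dense by (1). The set in (2) is the intersection of the $U_N$,
and the assertion follows from Baire's theorem.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BP} S. Bochner, R. S. Phillips, \emph{Absolutely convergent Fourier
expansions for non-commutative normed rings}, Ann. of Math. \textbf{43} (1942),
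409--418.

\bibitem{GRS} I. Gelfand, D. Raikov, G. Shilov, \emph{Commutative normed rings},
Chelsea, New York, 1964.

\bibitem{GG1} P. G{\'e}rard, S. Grellier, \emph{The cubic Szeg\H{o} equation},
Ann. Sci. {\'E}c. Norm. Sup{\'e}r. \textbf{43} (2010), 761--810.

\bibitem{GG2} P. G{\'e}rard, S. Grellier, \emph{An explicit formula for the cubic
Szeg\H{o} equation}, Trans. Amer. Math. Soc. \textbf{367} (2015), 2979--2995.

\bibitem{GG3} P. G{\'e}rard, S. Grellier, \emph{The cubic Szeg\H{o} equation and
Hankel operators}, Ast{\'e}risque \textbf{389} (2017), arXiv:1508.06814.

\bibitem{GGT} P. G{\'e}rard, Y. Guo, E. S. Titi, \emph{On the radius of analyticity of
solutions to the cubic Szeg\H{o} equation}, Ann. Inst. H. Poincar{\'e} Anal. Non
Lin{\'e}aire \textbf{32} (2015), 97--108.

\bibitem{GK} P. G{\'e}rard, H. Koch, \emph{The cubic Szeg\H{o} flow at low
regularity}, S{\'e}minaire Laurent Schwartz, EDP et applications (2016--2017),
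Expos{\'e} no. 14.

\bibitem{GP1} P. G{\'e}rard, A. Pushnitski, \emph{Unbounded Hankel operators and the
flow of the cubic Szeg\H{o} equation}, Invent. Math. \textbf{232} (2023), 995--1026.

\bibitem{GP2} P. G{\'e}rard, A. Pushnitski, \emph{The cubic Szeg\H{o} equation on the
real line: explicit formula and well-posedness on the Hardy class}, Comm. Math. Phys.
\textbf{405} (2024), arXiv:2307.06734.

\bibitem{Ka} J.-P. Kahane, \emph{S{\'e}ries de Fourier absolument convergentes},
Springer, Berlin, 1970.

\bibitem{KN} D. J. Kaup, A. C. Newell, \emph{An exact solution for a derivative
nonlinear Schr{\"o}dinger equation}, J. Math. Phys. \textbf{19} (1978), 798--801.

\bibitem{Kl} F. Klaus, \emph{Global well-posedness of defocusing cubic NLS in
$M^{\infty ,1}(\R )$}, preprint (2026), arXiv:2609.29147.

\bibitem{Ni} N. Nikolski, \emph{In search of the invisible spectrum}, Ann. Inst.
Fourier \textbf{49} (1999), 1925--1998.

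\bibitem{Oh} T. Oh, \emph{On nonlinear Schr{\"o}dinger equations with almost periodic
initial data}, SIAM J. Math. Anal. \textbf{47} (2015), 1253--1270.

\bibitem{Po} O. Pocovnicu, \emph{Traveling waves for the cubic Szeg\H{o} equation on
the real line}, Anal. PDE \textbf{4} (2011), 379--404.

\bibitem{Ru} W. Rudin, \emph{Fourier analysis on groups}, Interscience, New York, 1962.

\bibitem{TU} C.-L. Terng, K. Uhlenbeck, \emph{B{\"a}cklund transformations and loop
group actions}, Comm. Pure Appl. Math. \textbf{53} (2000), 1--75.

\bibitem{WP} N. Wiener, H. R. Pitt, \emph{On absolutely convergent Fourier--Stieltjes
transforms}, Duke Math. J. \textbf{4} (1938), 420--436.

\bibitem{Zh} X. Zhou, \emph{The Riemann--Hilbert problem and inverse scattering},
SIAM J. Math. Anal. \textbf{20} (1989), 966--986.

\end{thebibliography}

\end{document}
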